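\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\bU}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfh}{\mathbf h}
\newcommand{\bz}{\mathbf z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\coh}{\mathrm H}
\newcommand{\Lalg}{L^{\mathrm{alg}}(E\otimes\rho,1)}
\DeclareMathOperator{\Gal}{Gal}
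\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Kolyvagin classes and diagonal classes]{Kolyvagin classes and diagonal classes\\ without improved Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gatti and Rotger related the value at weights $(2,1,1)$ of a triple product $p$-adic $L$-function to the Kolyvagin classes of Bertolini and Darmon, in analytic rank zero and at an inert prime of multiplicative reduction. We give a short proof of their formula, in which a local divisibility lemma replaces the improved diagonal class and its reciprocity law. The local point and the period in the formula have to be corrected. An example of conductor $130$ shows that the formula is false with the original definitions.
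\end{abstract}
\maketitle

\section{Introduction}

Consider a semistable elliptic curve $E/\Q$ of conductor $N_f$, with newform $f$, and an imaginary quadratic field $K$. Let $g=\theta(\psi_g)$ and $h=\theta(\psi_h)$ be the weight one theta series of two finite order Hecke characters of $K$. We suppose that their nebentypes are inverse to each other and that their levels are prime to $N_f$. Fix an odd prime $p\mid N_f$ which is inert in $K$, and put $a:=a_p(E)=\pm1$. The roots of the Hecke polynomials of $g$ and $h$ at $p$ can be labelled so that
\begin{equation}\label{roots}
\beta_g=-\alpha_g,\qquad \beta_h=-\alpha_h,\qquad \alpha_g\alpha_h=-a .
\end{equation}
These roots and the values of $\psi_g,\psi_h$ generate a number field $L$. We write $x\doteq x'$ when $x\in L^\times x'$. Fix an embedding $\bar\Q\hookrightarrow\bar\Q_p$, a sufficiently large finite extension $L_p$ of $\Q_p$ containing $L$, and an arithmetic Frobenius element $\tau\in G_{\Q_p}$.

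As in \cite{GR}, take cuspidal Hida families $\bff,\bfg,\bfh$ through $f$ and the $p$-stabilizations $g_\alpha,h_\alpha$. Choose test vectors $\breve\bff,\breve\bfg,\breve\bfh$, with $L$-rational specializations $\breve f,\breve g_\alpha,\breve h_\alpha$. Our object of study is the value
\[
I_p(f,g_\alpha,h_\alpha):=\cL_p^g(\breve\bff,\breve\bfg,\breve\bfh)(2,1,1)
\]
of the triple product $p$-adic $L$-function of \cite{DR14}.

The Artin representation $\rho=\rho_g\otimes\rho_h$ is the sum of the inductions of the ring class characters $\psi_1=\psi_g\psi_h$ and $\psi_2=\psi_g\psi_h'$, where $\psi_h'$ is the conjugate of $\psi_h$ under $\Gal(K/\Q)$. We work in analytic rank zero.

\begin{assumption}\label{rank0}
$L(E,\rho,1)=L(E/K,\psi_1,1)\,L(E/K,\psi_2,1)\neq0$.
\end{assumption}

Let $H$ be a ring class field of conductor prime to $N_f$ through which $\psi_1$ and $\psi_2$ factor. Its completion at the chosen prime above $p$ is $K_p$. Let $F_\infty=\bigcup F_m$ be the anticyclotomic $\Z_p$-extension of $H$, which is totally ramified above $p$, and choose a topological generator $\sigma$ of $\Gal(F_\infty/H)$. Then $\sigma$ is the Artin symbol of a unique $u_\star\in1+p\cO_{K_p}$ of norm one. We call $P_\star\in E(K_p)$ the image of $u_\star$ under Tate's uniformization.

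Put $V_f=V_p(E)$. To a system of Heegner points $y=(y_m\in E(F_m))_m$, Bertolini and Darmon \cite{BD97} attach a Kolyvagin class $\bK(y)\in\coh^1(H,V_f)$, which depends on $\sigma$. The images of the $y_m$ in the groups of connected components define a number $\Pi(y)\in\Z_p$. Both constructions are recalled in \S\ref{sec:kol}. Given a character $\psi$ of $\Gal(H/K)$, take a system $y$ whose prime-to-$p$ conductor is the conductor of $\psi$, and set
\[
\bK_\psi:=\sum_{s\in\Gal(H/K)}\psi(s)\bK(sy),\qquad
\Pi_\psi:=\sum_{s\in\Gal(H/K)}\psi(s)\Pi(sy),\qquad
Q_\psi^a:=(1+a\tau)\res_p\bK_\psi .
\]
We shall see that $Q_\psi^a$ is crystalline, so it may be viewed in $E(K_p)\hat\otimes L_p$. By \cite[Theorem A]{BD97}, with Gross's formula in the generality of \cite{CST},
\begin{equation}\label{gross}
\Pi_\psi\neq0\iff L(E/K,\psi,1)\neq0 .
\end{equation}
The local point and the non-zero period in our formula are
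\begin{equation}\label{defQ}
Q_p^a:=\Pi_{\psi_2}Q_{\psi_1}^a+\Pi_{\psi_1}Q_{\psi_2}^a,\qquad
\Pi_p:=\frac{\Pi_{\psi_1}\Pi_{\psi_2}}{\log_p(P_\star)},
\end{equation}
where $\log_p$ is the logarithm of $E$ attached to its invariant differential $\omega_f$, extended linearly.

Finally, put $\Lalg:=L(E,\rho,1)/(\pi^4\langle f,f\rangle^2)$. Let $c\in L$ be the product of the local constants in Ichino's formula \eqref{ichino}, and let $\cL_{g_\alpha}$ be the period of \cite{DR16}, recalled in \eqref{periods}.

\begin{thmA}
For every choice of test vectors,
\[
I_p(f,g_\alpha,h_\alpha)=\frac{\sqrt c\cdot\sqrt{\Lalg}}{\Pi_p\cdot\cL_{g_\alpha}}\times\log_p(Q_p^a)\pmod{L^\times}.
\]
\end{thmA}

\begin{remark}\label{literal}
This is the formula of \cite[Theorem A]{GR}, without the hypothesis $p\nmid\ord_p(q_E)$ on the Tate period, but \emph{the definitions \eqref{defQ} differ from the ones given there}. In loc.\ cit.\ the symbols $Q_p^a$ and $\Pi_p$ mean $(1+a\tau)\res_p\bK(y)$ and $\Pi(y)$ for a single system $y$. The difference comes from two steps of that proof.
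\begin{enumerate}
\item The proof of Corollary 5.12 of loc.\ cit.\ replaces $\res_p\bK_{\psi_i}$ by $[H:K]\res_p\bK(y)$, and hence $\Pi_{\psi_i}$ by $[H:K]\Pi(y)$. This overlooks that $\Gal(H/K)$ permutes the primes above $p$.
\item The convention following Remark 3.5 of loc.\ cit.\ sets a certain dual exponential equal to $1$. By Lemma \ref{tate}(iv) below, this discards the factor $\log_p(P_\star)$.
\end{enumerate}
Making these two substitutions in Theorem A returns the original statement. That statement is false in general, as we show in \S\ref{sec:example}, so a correction cannot be avoided.
\end{remark}

The proof occupies \S\S\ref{sec:local}--\ref{sec:main}. In \S\ref{sec:local} we draw two consequences of Kummer theory. In \S\ref{sec:hida} we prove the divisibility lemma, which is the new step. We apply it in \S\ref{sec:value} to divide the family of diagonal classes by its vanishing Euler factor. In \S\ref{sec:main} we identify the quotient with a combination of $\bK_{\psi_1}$ and $\bK_{\psi_2}$.

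The plan of comparing two global classes through their singular parts is due to Gatti and Rotger, and goes back to \cite{GGMR} in the case of good reduction. Like them, we use the three-variable diagonal class with its reciprocity laws (Theorem \ref{erl}), the vanishing of the Selmer group (Theorem \ref{nek}), and Ichino's formula. Their proof also rests on the geometric construction of an \emph{improved} diagonal class by Bertolini, Seveso and Venerucci \cite{BSV}, and on a separate reciprocity law for that class. We need neither, since we invoke reciprocity only at points without an exceptional zero. Poitou--Tate duality, the bases of relaxed Selmer groups and the computations in $\mathrm B_{\mathrm{dR}}$ are not needed either.

Passing to the leading term of a family of classes is a familiar device; see for instance \cite{Ven} and \cite{LZ}. The difficulty at an exceptional zero is that the leading term could lose the local conditions satisfied by the family. Lemma \ref{division} shows that here it does not, because $q_E$ is not a unit.

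\section{Kummer theory for elliptic curves with multiplicative reduction}\label{sec:local}

\subsection{The local cohomology of $E$}

Tate's uniformization $\varphi:\bar\Q_p^\times/q_E^\Z\to E(\bar\Q_p)$ is $G_{K_p}$-equivariant and satisfies $\tau\varphi(x)=a\,\varphi(\tau x)$. The homomorphism
\[
\nu:E(\bar\Q_p)\longrightarrow\Q/\Z,\qquad \varphi(x)\longmapsto\ord_p(x)/\ord_p(q_E),
\]
is $G_{K_p}$-invariant. The maps $p^m\nu:E[p^m]\to\Z/p^m\Z$ give the surjection in the sequence of $G_{K_p}$-modules
\begin{equation}\label{ext}
0\longrightarrow\Q_p(1)\longrightarrow V_f\longrightarrow\Q_p\longrightarrow0,
\end{equation}
whose extension class is the Kummer class of $q_E$. By local class field theory we obtain a map
\[
\partial:\coh^1(K_p,V_f)\longrightarrow\coh^1(K_p,\Q_p)=\Hom(K_p^\times,\Q_p),\qquad \partial(\tau x)=a\cdot(\partial x)\circ\tau .
\]
Let $\xi\in\Hom(K_p^\times,\Z_p)$ be the character of $\Gal(F_\infty/H)$ sending $\sigma$ to $1$, so that $\xi(u_\star)=1$. It spans the line of homomorphisms that change sign under $\tau$. Let $\eta_f$ be the tangent vector dual to $\omega_f$.

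\begin{lemma}\label{tate}
Let $x\in\coh^1(K_p,V_f)$.
\begin{enumerate}
\item[(i)] $\coh^0(K_p,V_f)=0$.
\item[(ii)] The kernel of $\partial$ is $\coh^1_f(K_p,V_f)=E(K_p)\hat\otimes\Q_p$, and $\coh^1_f(K_p,\Q_p(1))$ maps isomorphically onto it.
\item[(iii)] If $\partial x$ is unramified, then $\partial x=0$.
\item[(iv)] If $\tau x=-ax$, then $\partial x\in\Q_p\xi$. If $\partial x=t\xi$, then $(1+a\tau)x$ is crystalline and
\[
\langle\exp^*x,\eta_f\rangle=\pm\frac{t}{2\log_p(P_\star)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The connecting maps of \eqref{ext} are, up to sign, $1\mapsto q_E$ and evaluation at $q_E$. As $\ord_p(q_E)\ne0$, the space $\coh^1(K_p,\Q_p(1))=K_p^\times\hat\otimes\Q_p$ is the direct sum of $\Q_p\cdot q_E$ and $\cO_{K_p}^\times\hat\otimes\Q_p$. This gives (i)--(iii).

The first two assertions of (iv) follow from the formula for $\partial(\tau x)$. Hence $\tau$ acts by $-a$ on $e:=\langle\exp^*x,\eta_f\rangle\in K_p$, as it does on $\log_p(P_\star)$. Since $\exp^*$ is dual to the exponential, the Tate pairing of $x$ with $P_\star$ is $\mathrm{Tr}_{K_p/\Q_p}(e\log_pP_\star)=2e\log_p(P_\star)$. By \eqref{ext} it is also $\pm(\partial x)(u_\star)=\pm t$.
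\end{proof}

\subsection{Logarithms in unramified families}

Let $A=\cO_{L_p}[[T]]$ and $W=W(\bar{\mathbb F}_p)$. For $\mu\in A^\times$, let $A\{\mu\}$ be the unramified $G_{\Q_p}$-module $A$ on which $\tau$ acts by $\mu$. Its Dieudonn\'e module $D_\mu=(A\{\mu\}\hat\otimes W)^{\tau=1}$ is free of rank one, and its formation commutes with specialization.

\begin{lemma}\label{kummer}
If $\mu\neq1$, there is an isomorphism $\log:\coh^1(\Q_p,A\{\mu\}(1))\to pD_\mu$. Every specialization of a class in this module is crystalline, and $\log$ specializes to the Bloch--Kato logarithm. This holds also at the points where $\mu$ takes the value $1$.
\end{lemma}

\begin{proof}
Let $M$ be a finite quotient of $A\{\mu\}$. As $p$ is odd, $M(1)$ has no inertia invariants. Inflation-restriction and Kummer theory therefore give
\[
\coh^1(\Q_p,M(1))=\big(M\otimes(\Q_p^{\mathrm{ur}})^\times\big)^{\tau=1}=M^{\tau=1}\oplus\big(M\otimes(1+pW)\big)^{\tau=1}.
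\]
The first summand vanishes in the inverse limit, because $A$ is a domain and $\mu\ne1$. On the second, apply the usual logarithm $1+pW\cong pW$. The assertions on specializations hold because the Bloch--Kato exponential of $\Q_p(1)$ is the usual exponential followed by the Kummer map \cite[Example 3.10.1]{BK}.
\end{proof}

\section{Hida families and Selmer groups}\label{sec:hida}

\subsection{Bases, filtrations and differentials}

Let $V_g,V_h$ be the Artin representations of $g,h$ over $L_p$, and set $V=V_f\otimes V_g\otimes V_h$. For $\phi\in\{g,h\}$, choose an $L$-rational vector $u_\phi\ne0$ on which $G_K$ acts through $\psi_\phi$, and put
\[
u_\phi'=\alpha_\phi^{-1}\tau u_\phi,\qquad v_\phi^\alpha=u_\phi+u_\phi',\qquad v_\phi^\beta=u_\phi-u_\phi'.
\]
Since $\tau^2=\alpha_\phi^2$ on $V_\phi$, the last two vectors span the $\tau$-eigenlines $V_\phi^\alpha$ and $V_\phi^\beta$. The differentials of \cite[\S2]{DR16} are bases of their Dieudonn\'e modules, and define the periods
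\begin{equation}\label{periods}
\omega_{\phi_\alpha}=\Omega_{\phi_\alpha}\otimes v_\phi^\alpha,\qquad
\eta_{\phi_\alpha}=\Theta_{\phi_\alpha}\otimes v_\phi^\beta,\qquad
\cL_{g_\alpha}=\Omega_{g_\alpha}/\Theta_{g_\alpha}.
\end{equation}
Up to $L^\times$ the period $\cL_{g_\alpha}$ depends only on $g_\alpha$, and $\tau$ acts on it by $\beta_g/\alpha_g=-1$.

The group $G_{K_p}$ acts trivially on $V_g\otimes V_h$. Thus a local or global class $z$ with values in $V$ has four local coordinates $z^{\alpha\alpha},z^{\alpha\beta},z^{\beta\alpha},z^{\beta\beta}\in\coh^1(K_p,V_f)\otimes L_p$, relative to the basis $v_g^\alpha v_h^\alpha,\dots,v_g^\beta v_h^\beta$. We apply $\partial$ to $z$ coordinatewise.

From now on we keep $h_\alpha$ fixed and let $(\bff,\bfg)$ vary in weights $(\ell+1,\ell)$. Parametrize a branch of this curve through $(f,g_\alpha)$ by a small disc, with ring of functions $A$ and centre $T=0$ at $\ell=1$. All $A$-modules, including cohomology groups, will be tensored with the discrete valuation ring $R=A_{(T)}$, whose residue field is $L_p$. We write $\bx(0)$ for the specialization of $\bx$ at the centre.

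The representations $V_\bff$ and $V_\bfg$ are free of rank two over $R$. They contain $G_{\Q_p}$-stable lines $V_\bff^+$ and $V_\bfg^+$, with free unramified quotients $V_\bff^-$ and $V_\bfg^-$ on which $\tau$ acts by $a_p(\bff)$ and $a_p(\bfg)$. At the centre these lines become the line in \eqref{ext} and $V_g^\beta$. Ohta's differentials $\omega_\bff,\eta_\bff,\omega_\bfg,\eta_\bfg$ specialize there, up to $L^\times$, to $\omega_f,\eta_f,\omega_{g_\alpha},\eta_{g_\alpha}$; see \cite[\S2]{DR16} and \cite[\S1]{DR22}.

Let $\Xi$ be the character interpolating $\chi_{\mathrm{cyc}}^{1-\ell}$. Put $V_h^+=V_h^\beta$ and
\[
\bU=V_\bfg\otimes V_h\otimes\Xi,\qquad \bU^\pm=V_\bfg^\pm\otimes V_h\otimes\Xi,\qquad \V=V_\bff\otimes\bU .
\]
Then $\V/T\V=V$, the module $\bU^+$ is unramified, and inertia acts on $\bU^-$ through $\Xi\ne1$. Let $\Fil^2\V\subset\V$ be the sum of the three submodules obtained by replacing two of $V_\bff,V_\bfg,V_h$ by their $+$ lines. Its images in $V_\bff^-\otimes\bU$ and in $V_\bff\otimes\bU^-$ are, respectively,
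\begin{align*}
\V^f&=V_\bff^-\otimes V_\bfg^+\otimes V_h^\beta\otimes\Xi\cong R\{-\lambda^{-1}\},\\
\V^g&=V_\bff^+\otimes V_\bfg^-\otimes V_h^\beta\otimes\Xi\cong R\{\lambda\}(1),
\qquad\text{where }\ \lambda:=\frac{a_p(\bfg)\beta_h}{a_p(\bff)} .
\end{align*}
By \eqref{roots} we have $\lambda(0)=1$; this is the exceptional zero. However $\lambda\neq1$, because at a crystalline point of weight $\ell>2$ its value has complex absolute value $p^{-1/2}$.

Lemma \ref{kummer} therefore applies to $\V^g$ and to $(\V^f)^*(1)\cong R\{-\lambda\}(1)$. It provides $R$-linear maps
\[
\Log:\coh^1(\Q_p,\V^g)\to R,\qquad \Exp^*:\coh^1(\Q_p,\V^f)\to R .
\]
The first is $\langle\log(\cdot),\omega_\bff\eta_\bfg\omega_{h_\alpha}\rangle$. The second is the cup product with the class whose logarithm is $\eta_\bff\omega_\bfg\omega_{h_\alpha}$, so it specializes to $\langle\exp^*(\cdot),\eta_\bff\omega_\bfg\omega_{h_\alpha}\rangle$.

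\subsection{The divisibility lemma}

\begin{lemma}\label{division}
Let $\bx\in\coh^1(\Q_p,\Fil^2\V)$ have images $\bx^f\in\coh^1(\Q_p,\V^f)$ and $\bx^g\in\coh^1(\Q_p,\V^g)$. Suppose that its image in $\coh^1(\Q_p,\V)$ is $b\bz$ with $0\neq b\in R$, and put $z=\bz(0)$. Then $\bx^f=b\bz^f$ and $\bx^g=b\bz^g$ for classes $\bz^f,\bz^g$ such that
\begin{enumerate}
\item[(i)] $z^{\alpha\beta}\otimes v_g^\alpha v_h^\beta$ is the image of $\bz^g(0)$, and in particular is crystalline;
\item[(ii)] $\partial z=\bz^f(0)=t\,\xi\otimes v_g^\beta v_h^\beta$ for some $t\in L_p$.
\end{enumerate}
Moreover, with $C:=\langle v_g^\alpha,v_g^\beta\rangle\langle v_h^\beta,\omega_{h_\alpha}\rangle\neq0$, we have
\begin{equation}\label{values}
\Log(\bz^g)(0)\doteq C\,\Theta_{g_\alpha}\log_p(z^{\alpha\beta}),\qquad
\Exp^*(\bz^f)(0)\doteq C\,\Omega_{g_\alpha}\,\frac{t}{\log_p(P_\star)} .
\end{equation}
\end{lemma}

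\begin{proof}
The module $M=\coh^1(\Q_p,V_\bff\otimes\bU^-)$ is torsion-free. Indeed, its $T$-torsion is a quotient of $\coh^0(\Q_p,V_f\otimes V_g^\alpha\otimes V_h)$, which vanishes by Lemma \ref{tate}(i).

By Lemma \ref{kummer}, the module $\coh^1(\Q_p,\V^g)$ is free on a class $\mathbf e$ such that $\mathbf e(0)$ is crystalline and non-zero. By Lemma \ref{tate}(ii), the image $\bar{\mathbf e}\in M$ still has non-zero specialization, so $\bar{\mathbf e}\notin TM$. Write $\bx^g=b'\mathbf e$, and let $\bar\bz\in M$ be the image of $\bz$. The relation $b\bar\bz=b'\bar{\mathbf e}$ now forces $b\mid b'$ and $\bar\bz=(b'/b)\bar{\mathbf e}$. This proves (i), with $\bz^g=(b'/b)\mathbf e$.

It follows that $\bz$ dies in $\coh^1(\Q_p,V_\bff^-\otimes\bU^-)$. As $V_\bff^-\otimes\bU^-$ has no inertia invariants, the image of $\bz$ in $\coh^1(\Q_p,V_\bff^-\otimes\bU)$ comes from a unique element
\[
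(\bz^f,\mathbf w)\in\coh^1(\Q_p,V_\bff^-\otimes\bU^+)=\coh^1(\Q_p,\V^f)\oplus\coh^1(\Q_p,V_\bff^-\otimes V_\bfg^+\otimes V_h^\alpha\otimes\Xi).
\]
By uniqueness, $b\bz^f=\bx^f$ and $b\mathbf w=0$. Since $V_\bff^-\otimes\bU^+$ is unramified, the restriction of $\mathbf w$ to inertia is a homomorphism into a free $R$-module. Being killed by $b$, it is zero. Thus $\mathbf w(0)=\partial z^{\beta\alpha}\otimes v_g^\beta v_h^\alpha$ is unramified, and it vanishes by Lemma \ref{tate}(iii). Hence $\partial z=\bz^f(0)$. As $\tau z^{\beta\beta}=-az^{\beta\beta}$, Lemma \ref{tate}(iv) gives (ii).

Finally, pair $\log\bz^g(0)$ with $\omega_f\eta_{g_\alpha}\omega_{h_\alpha}$, and $\exp^*\bz^f(0)$ with $\eta_f\omega_{g_\alpha}\omega_{h_\alpha}$. By \eqref{periods} and Lemma \ref{tate}(iv), the result is \eqref{values}.
\end{proof}

\subsection{Vanishing of the Selmer group}

We use Nekov\'a\v r's extension to Selmer groups of \cite[Theorem B]{BD97}.

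\begin{theorem}[{\cite[Theorem A]{Nek}}]\label{nek}
Let $E/\Q$ be an elliptic curve without complex multiplication and $\psi$ a ring class character of $K$. If $L(E/K,\psi,1)\neq0$, then $\coh^1_f(K,V_f\otimes\psi)=0$.
\end{theorem}

The hypothesis of loc.\ cit.\ on the Galois image holds for such curves by Serre's open image theorem. Our curve has multiplicative reduction, so it has no complex multiplication.

A class $z\in\coh^1(\Q,V)$ is the same as a $\Gal(H/\Q)$-invariant element of $\coh^1(H,V_f)\otimes V_g\otimes V_h$. Since $\tau(u_gu_h)=-a\,u_g'u_h'$ and $\tau(u_gu_h')=-a\,u_g'u_h$, it has the form
\begin{equation}\label{coords}
z=k_1\otimes u_gu_h+k_2\otimes u_gu_h'-a\,\tau k_2\otimes u_g'u_h-a\,\tau k_1\otimes u_g'u_h',
\end{equation}
where $k_i$ lies in the $\psi_i^{-1}$-eigenspace $S_i$ of $\coh^1(H,V_f)\otimes L_p$.

\begin{lemma}\label{inj}
The map $\partial$ is injective on $S_1$, on $S_2$, and on $\coh^1(\Q,V)$.
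\end{lemma}

\begin{proof}
Let $k\in S_i$ with $\partial k=0$. Then $k$ is crystalline at the chosen prime above $p$. Being an eigenvector for $\Gal(H/K)$, it is crystalline at all of them. For $v\nmid p$ we have $\coh^1(H_v,V_f)=0$. Hence $k=0$ by Theorem \ref{nek} and Assumption \ref{rank0}. The last assertion follows from \eqref{coords}.
\end{proof}

\section{The $p$-adic $L$-value and a global class}\label{sec:value}

\subsection{The reciprocity laws}

Let $\cL_p^f,\cL_p^g\in R$ be the restrictions to our curve of the $p$-adic $L$-functions of \cite{DR14} attached to $(\breve\bff,\breve\bfg,\breve\bfh)$. Thus $\cL_p^g(0)=I_p(f,g_\alpha,h_\alpha)$. The following is our only input on diagonal classes.

\begin{theorem}[\cite{BSV}, \cite{DR22}]\label{erl}
There is a class $\bk\in\coh^1(\Q,\V)$ whose localization at $p$ comes from $\coh^1(\Q_p,\Fil^2\V)$, and whose components $\bk^f,\bk^g$ satisfy
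\[
\cL_p^f=\frac{1+\lambda}{1+(p\lambda)^{-1}}\,\langle\exp^*\bk^f,\eta_\bff\omega_\bfg\omega_{h_\alpha}\rangle,\qquad
\cL_p^g=\frac{1-(p\lambda)^{-1}}{1-\lambda}\,\langle\log\bk^g,\omega_\bff\eta_\bfg\omega_{h_\alpha}\rangle
\]
after specialization at any crystalline point of weight $\ell>2$ near the centre.
\end{theorem}

Here $\bk$ is the three-variable diagonal class, projected by means of the test vectors and restricted to the curve. The statement is \cite[Theorem A and Corollary 4.7.1]{BSV}, with the interpolation property \cite[Propositions 4.6.1 and 4.6.2]{BSV} of Perrin-Riou's logarithm written out. The Euler factor of that logarithm on $R\{\mu\}(-j)$ is $(1-p^j/\mu)/(1-\mu p^{-j-1})$, and we have taken $(\mu,j)=(-\lambda^{-1},0)$ and $(\lambda,-1)$.

No differential operator enters the definition of $\cL_p^f$ on our curve. It reads $\cL_p^f=\gamma(\breve\bfg^{[p]}\,\breve h_\alpha)$, where $\breve\bfg^{[p]}$ is the $p$-depletion and $\gamma$ is Hida's functional attached to $\breve\bff$. This functional is $R$-valued and satisfies $\gamma\circ U_p=a_p(\bff)\gamma$. Let $V_p$ be the operator $q\mapsto q^p$, write $\breve h_\alpha=\breve h-\beta_hV_p\breve h$ with $\breve h$ of level prime to $p$, and put
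\[
\cJ:=\gamma(\breve\bfg\,\breve h)\in R .
\]
At the centre $\gamma$ is a normalized Petersson product with $\breve f$. Ichino's formula (\cite{Ich}, \cite[Proposition 2.1]{DLR}) for the triple $(\breve f,\breve g_\alpha,\breve h)$ states that
\begin{equation}\label{ichino}
\cJ(0)\doteq\sqrt c\cdot\sqrt{\Lalg}.
\end{equation}

\begin{lemma}\label{euler}
The following identities hold in $R$:
\[
\Exp^*(\bk^f)=(1-\lambda)\big(1+(p\lambda)^{-1}\big)\cJ,\qquad
\Log(\bk^g)=(1-\lambda)\big(1-(p\lambda)^{-1}\big)^{-1}\cL_p^g .
\]
\end{lemma}

\begin{proof}
We use the rule $U_p(\phi\cdot V_p\phi')=U_p\phi\cdot\phi'$. It shows first that $U_p$ kills $\breve\bfg^{[p]}\cdot V_p\breve h$, so that $\cL_p^f=\gamma(\breve\bfg^{[p]}\breve h)$. Next, $\breve\bfg^{[p]}=\breve\bfg-a_p(\bfg)V_p\breve\bfg$, and $U_p\breve h=\beta_h^2V_p\breve h$ because $a_p(h)=0$. Applying the rule twice gives
\[
U_p^2(\breve\bfg^{[p]}\breve h)=\big(U_p^2-a_p(\bfg)^2\beta_h^2\big)(\breve\bfg\,\breve h).
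\]
Hence $\cL_p^f=(1-\lambda^2)\cJ$, which is the factorization of \cite[Lemma 8.6]{BSV}. By Theorem \ref{erl}, both identities now hold at infinitely many points of the disc, and therefore in $R$.
\end{proof}

\subsection{Removing the exceptional zero}

\begin{proposition}\label{class}
There are $z\in\coh^1(\Q,V)$ and $t\in L_p$ such that $\partial z=t\,\xi\otimes v_g^\beta v_h^\beta$ and
\[
C\,\Omega_{g_\alpha}\,t\doteq\sqrt c\,\sqrt{\Lalg}\,\log_p(P_\star),\qquad
C\,\Theta_{g_\alpha}\log_p(z^{\alpha\beta})\doteq I_p(f,g_\alpha,h_\alpha).
\]
\end{proposition}

\begin{proof}
Let $r$ be the order of vanishing of $1-\lambda$ at the centre. Let $j\le r$ be maximal such that $\bk=T^j\bz$ for some $\bz\in\coh^1(\Q,\V)$, and suppose that $j<r$. Apply Lemma \ref{division} with $b=T^j$. By Lemma \ref{euler}, the function $\Exp^*(\bz^f)=T^{-j}\Exp^*(\bk^f)$ vanishes at the centre. Then $\partial\bz(0)=0$ by \eqref{values}, and $\bz(0)=0$ by Lemma \ref{inj}. So $\bz$ is divisible by $T$, contrary to the choice of $j$.

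We may therefore write $\bk=(1-\lambda)\bz$. Put $z=\bz(0)$ and apply Lemma \ref{division} with $b=1-\lambda$. By Lemma \ref{euler},
\[
\Exp^*(\bz^f)(0)=(1+p^{-1})\,\cJ(0),\qquad \Log(\bz^g)(0)=(1-p^{-1})^{-1}I_p(f,g_\alpha,h_\alpha).
\]
Now use \eqref{values} and \eqref{ichino}.
\end{proof}

\section{The $p$-adic $L$-value and Kolyvagin classes}\label{sec:main}

\subsection{The singular part of a Kolyvagin class}\label{sec:kol}

The Heegner points $y_m\in E(F_m)$ of \cite{BD96,BD97} are trace-compatible and have trace zero in $E(H)$. As $F_\infty/H$ is totally ramified above $p$, it follows that $p\,\nu(y_{m+1})=\nu(y_m)$ and $\nu(y_m)\in p^{-m}\Z/\Z$. The class of $y_m$ in the group of components is measured by $p^m\nu(y_m)\in\Z/p^m\Z$, and $\Pi(y)\in\Z_p$ is the limit of these classes.

The derivative $P_m=\sum_{i=0}^{p^m-1}i\sigma^iy_m$ satisfies $(\sigma-1)P_m=p^my_m$. Choose $\tilde P_m\in E(\bar\Q)$ with $p^m\tilde P_m=P_m$. Following McCallum (see \cite[\S4]{Gr}), consider the cocycle
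\begin{equation}\label{cocycle}
G_H\longrightarrow E[p^m],\qquad s\longmapsto(s-1)\tilde P_m-(1+\sigma+\dots+\sigma^{j-1})y_m\quad\text{if } s|_{F_m}=\sigma^j .
\end{equation}
It restricts over $F_m$ to the Kummer class of $P_m$.

These classes are compatible under multiplication by $p$. Indeed, $P_{m+1}=P_m+p^mS$, where $S=\sum_{i<p^{m+1}}\lfloor i/p^m\rfloor\sigma^iy_{m+1}$ satisfies $(\sigma-1)S=py_{m+1}-y_m$, and one may take $\tilde P_m=p\tilde P_{m+1}-S$. Their limit $\bK(y)$ is the class of \cite[\S6]{BD97}, up to a fixed non-zero rational factor.

Since $\Gal(F_\infty/K)$ is abelian, we have $\bK(sy)=s\bK(y)$, and so $\bK_{\psi_i}\in S_i$. Replacing $\sigma$ by $\sigma^e$, with $e\in\Z_p^\times$, divides $\bK(y)$ by $e$ and multiplies $\log_p(P_\star)$ by $e$.

\begin{lemma}\label{residue}
We have $\partial\bK(y)=-\Pi(y)\,\xi$. Hence $\partial\bK_\psi=-\Pi_\psi\,\xi$, and $Q_\psi^a$ is crystalline.
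\end{lemma}

\begin{proof}
Take $s\in G_{K_p}$ in \eqref{cocycle} and apply $\nu$. Since $\nu$ is $G_{K_p}$-invariant, the result is $-j\,\nu(y_m)=-\xi(s)\nu(y_m)$. The last assertion is Lemma \ref{tate}(iv).
\end{proof}

\subsection{Proof of Theorem A}

Take $z$ and $t$ as in Proposition \ref{class}, and write $z$ in the form \eqref{coords}. The equality $\partial z=t\,\xi\otimes(u_g-u_g')(u_h-u_h')$ gives $\partial k_1=t\xi$ and $\partial k_2=-t\xi$. By Lemmas \ref{inj} and \ref{residue},
\[
k_1=-t\,\bK_{\psi_1}/\Pi_{\psi_1},\qquad k_2=t\,\bK_{\psi_2}/\Pi_{\psi_2}.
\]
Substitute $u_\phi=(v_\phi^\alpha+v_\phi^\beta)/2$ and $u_\phi'=(v_\phi^\alpha-v_\phi^\beta)/2$ in \eqref{coords}. The coefficient of $v_g^\alpha v_h^\beta$ is
\[
z^{\alpha\beta}=\frac14(1+a\tau)\res_p(k_1-k_2)
=-\frac t4\left(\frac{Q_{\psi_1}^a}{\Pi_{\psi_1}}+\frac{Q_{\psi_2}^a}{\Pi_{\psi_2}}\right)
=-\frac{t\,Q_p^a}{4\,\Pi_{\psi_1}\Pi_{\psi_2}} .
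\]
The two formulas of Proposition \ref{class} now yield
\[
I_p(f,g_\alpha,h_\alpha)\doteq C\,\Theta_{g_\alpha}\,t\,\frac{\log_p(Q_p^a)}{\Pi_{\psi_1}\Pi_{\psi_2}}
\doteq\frac{\Theta_{g_\alpha}}{\Omega_{g_\alpha}}\,\sqrt c\,\sqrt{\Lalg}\;\frac{\log_p(P_\star)}{\Pi_{\psi_1}\Pi_{\psi_2}}\,\log_p(Q_p^a).
\]
In view of \eqref{defQ} and \eqref{periods}, this is Theorem A.\qed

\section{An example with non-zero $p$-adic $L$-value}\label{sec:example}

This section justifies Remark \ref{literal} and plays no part in the proof of Theorem A. Take
\[
E:\ Y^2=X(X^2+37X-64),\qquad K=\Q(\sqrt{-227}),\qquad p=5 .
\]
This is the curve 130A1 of \cite{Cr}. It has minimal discriminant $2^4\cdot5^3\cdot13$, analytic rank one, no $5$-isogeny, and $(a_2,a_3,a_5,a_{13})=(-1,-2,1,1)$. Its newform is the only one of level $130$ with root number $-1$. The primes $2,5,13$ are inert in $K$, which has class number $5$. Let $H$ be the Hilbert class field.

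There are points $P^\pm\in E(K)$ with $\tau P^\pm=\pm P^\pm$, namely
\[
P^+=\Big(-\frac{784}{5^2},\ \frac{10864}{5^3}\Big),\qquad
P^-=\Big(\frac{648}{35^2},\ \frac{72\cdot191\sqrt{-227}}{35^3}\Big).
\]
Both abscissae have $5$-adic valuation $-2$. Hence $P^+$ and $P^-$ generate the two $\tau$-eigenspaces of the torsion-free module $E(K_p)\hat\otimes\Z_5\cong1+5\cO_{K_p}$.

\begin{proposition}\label{example}
For every non-trivial character $\psi$ of $\Gal(H/K)$, both $\Pi_\psi$ and $Q_\psi^a$ are non-zero. The quotient $Q_\psi^a/\Pi_\psi$ changes sign when $\psi$ is replaced by $\psi^{-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: symmetry.} The Heegner points come from the Shimura curve of discriminant $26$ and level $5$. Up to $\Gal(F_\infty/K)$, the element $\tau$ acts on them as the Atkin--Lehner involution $w_2w_{13}$ \cite[\S2]{BD96}, that is, as $a_2a_{13}=-1$. It also inverts $\sigma$, so $\tau\bK(y)$ is a $\Gal(H/K)$-conjugate of $\bK(y)$. As $[H:K]$ is odd, we may choose $y$ with $\tau\bK(y)=\bK(y)$. Then $\bK_{\psi^{-1}}=\tau\bK_\psi$, and $\Pi(s^{-1}y)=-\Pi(sy)$ by Lemma \ref{residue}. This proves the last assertion. It also shows that $\Pi(y)=0$, and that $\Pi_{\mathbf 1}=0$ for the trivial character $\mathbf 1$.

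\emph{Step 2: the valuation of $\Pi_\psi$.} The definite quaternion algebra of discriminant $130$ is given by $i^2=-5$, $j^2=-13$, $ij=-ji$. A maximal order is $\mathcal M=\Z[i,j,(1+i+j+ij)/2]$. It has elements of norms $5$ and $13$, but none of norm $2$. So the involutions $w_5,w_{13}$ fix the ideal class $[\mathcal M]$, and $w_2$ moves it. The function $\phi=\mathbf 1_{[\mathcal M]}-\mathbf 1_{w_2[\mathcal M]}$ on ideal classes therefore has the signs $(a_2,a_5,a_{13})$. Since $f$ is the only newform with these signs, $\phi$ is its Jacquet--Langlands transfer.

By \cite[\S\S2--5]{BD97} we have $\Pi(sy)=C_0\,\phi(sx)$, where $x$ is a Gross point of discriminant $-227$. Here $C_0\phi$, on divisors of degree zero, is the map which the parametrization of $E$ induces on the character groups at $5$. We use an optimal parametrization followed by an isogeny of degree prime to $5$, and we pass to degree zero with $T_3-4$, which acts on $E$ as $-6$. The map on character groups is then surjective over $\Z_5$, so $C_0\in\Z_5^\times$.

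Since $227=5\cdot3^2+13\cdot3^2+65$, the element $(1+3i+3j+ij)/2$ generates a copy of $\cO_K$ in $\mathcal M$. The Gross points form a single orbit under the class group and the involutions $w_q$, so $s\mapsto\phi(sx)$ is not identically zero. By Step 1, its values on the powers of a generator $s$ are $0,d,e,-e,-d$, with $d,e\in\{0,\pm1\}$ not both zero. Put $\varpi=\psi(s)-1$. Then
\[
\Pi_\psi\equiv2C_0(d+2e)\,\varpi\pmod{\varpi^2},\qquad 5\nmid d+2e,
\]
so $\Pi_\psi/\varpi$ is a unit.

\emph{Step 3: reciprocity.} Let $T_E$ be the $5$-adic Tate module. By corestriction we view $\bK_\psi$ in $\coh^1(K,T_E\otimes\psi)$; modulo $\varpi$ it agrees with $\bK_{\mathbf 1}$. By Step 1 the class $\bK_{\mathbf 1}$ is $\tau$-invariant and crystalline. By the theorem of Gross--Zagier and Kolyvagin, it lies in $E(\Q)\otimes\Z_5=\Z_5P^+$.

Suppose that $Q_\psi^a=0$. Reducing modulo $\varpi$ shows that $2\res_p\bK_{\mathbf 1}$ is divisible by $5$, and so $\bK_{\mathbf 1}\in5\Z_5P^+$. Hence $\bK_\psi=\varpi k$ with $k\in\coh^1(K,T_E\otimes\psi)$. By Lemma \ref{residue} and Step 2, $\partial k$ is a unit multiple of $\xi$. Therefore the reduction $\bar k\in\coh^1(K,E[5])$ has non-zero Tate pairing with $P^-$ at $5$.

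The pairing vanishes at every other place $v$. For $v\nmid130$ both classes are unramified, and for $v\mid26$ Tate's uniformization gives $E(K_v)/5E(K_v)=0$. This contradicts global reciprocity.
\end{proof}

The class $\bK_{\mathbf 1}$ used above is essentially the mock plectic invariant studied in \cite{DF}.

Now let $(\psi_g,\psi_h)$ be $(\psi,\psi^2)$ or $(\psi^2,\psi)$, so that $(\psi_1,\psi_2)$ is $(\psi^3,\psi^{-1})$ or $(\psi^3,\psi)$. By \eqref{gross} and Proposition \ref{example}, all the hypotheses of \cite{GR} hold in both cases. Take test vectors with $c\neq0$, as in \cite[Proposition 4.4]{GR}.

In at least one of the two cases, the quotients $Q_{\psi_1}^a/\Pi_{\psi_1}$ and $Q_{\psi_2}^a/\Pi_{\psi_2}$ are different. This refutes substitution (1) of Remark \ref{literal}.

In at least one of the two cases their sum is non-zero, and then $I_p(f,g_\alpha,h_\alpha)\neq0$ by Theorem A. This value does not depend on $\sigma$. With the definitions of \cite{GR}, however, the right-hand side of the formula is undefined if $\Pi(y)=0$, and otherwise it is divided by $e$ when $\sigma$ is replaced by $\sigma^e$. As $L^\times$ is countable, the uncorrected formula fails for all but countably many of the generators $\sigma$ allowed there.

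\begin{thebibliography}{GGMR}

\bibitem[BD96]{BD96} M. Bertolini and H. Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. \textbf{126} (1996).

\bibitem[BD97]{BD97} M. Bertolini and H. Darmon, \emph{A rigid analytic Gross--Zagier formula and arithmetic applications}, with an appendix by B. Edixhoven, Ann. of Math. \textbf{146} (1997).

\bibitem[BSV]{BSV} M. Bertolini, M. A. Seveso and R. Venerucci, \emph{Reciprocity laws for balanced diagonal classes}, Ast\'erisque \textbf{434} (2022), 77--174. Statements are numbered as in the preprint version cited in \cite{GR}.

\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[CST]{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014).

\bibitem[Cr]{Cr} J. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997.

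\bibitem[DF]{DF} H. Darmon and M. Fornea, \emph{Mock plectic points}, arXiv:2310.16758.

\bibitem[DLR]{DLR} H. Darmon, A. Lauder and V. Rotger, \emph{Stark points and $p$-adic iterated integrals attached to modular forms of weight one}, Forum Math. Pi \textbf{3} (2015).

\bibitem[DR14]{DR14} H. Darmon and V. Rotger, \emph{Diagonal cycles and Euler systems I: a $p$-adic Gross--Zagier formula}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[DR16]{DR16} H. Darmon and V. Rotger, \emph{Elliptic curves of rank two and generalised Kato classes}, Res. Math. Sci. \textbf{3} (2016).

\bibitem[DR22]{DR22} H. Darmon and V. Rotger, \emph{$p$-adic families of diagonal cycles}, Ast\'erisque \textbf{434} (2022).

\bibitem[GGMR]{GGMR} F. Gatti, X. Guitart, M. Masdeu and V. Rotger, \emph{Special values of triple-product $p$-adic $L$-functions and non-crystalline diagonal classes}, arXiv:1912.07892.

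\bibitem[GR]{GR} F. Gatti and V. Rotger, \emph{Kolyvagin classes versus non-cristalline diagonal classes}, arXiv:2103.11492.

\bibitem[Gr]{Gr} B. Gross, \emph{Kolyvagin's work on modular elliptic curves}, in $L$-functions and arithmetic (Durham, 1989), Cambridge Univ. Press, 1991.

\bibitem[Ich]{Ich} A. Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. \textbf{145} (2008).

\bibitem[LZ]{LZ} D. Loeffler and S. L. Zerbes, \emph{On the Bloch--Kato conjecture for $\mathrm{GSp}(4)$}, arXiv:2003.05960.

\bibitem[Nek]{Nek} J. Nekov\'a\v r, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. \textbf{64} (2012).

\bibitem[Ven]{Ven} R. Venerucci, \emph{Exceptional zero formulae and a conjecture of Perrin-Riou}, Invent. Math. \textbf{203} (2016).

\end{thebibliography}

\end{document}
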